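\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\boldsymbol{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title[A Calabi--Bernstein theorem without Lorentz invariance]{A Calabi--Bernstein theorem in all dimensions without Lorentz invariance, using steady compressible flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By the theorem of Calabi and Cheng--Yau, {\it entire maximal graphs in Lorentz-Minkowski space of any dimension are hyperplanes}. We extend this to Lagrangians of the form $a(\phi(\nabla u))$, where $\phi$ is any uniformly convex function and $a'$ blows up at $\phi=1$, subject only to $a''\ge c(a')^\mu$ for some $\mu>1$. We prove that {\it in every dimension, an entire solution with $\phi(\nabla u)\le 1$ is affine}. The isotropic case answers a question of Bildhauer and Fuchs, who treated two variables and $\mu\ge3$. The proof regards the equation as the conservation of mass for a flow whose density is infinite along light-like lines.
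\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge2$ and a function $\phi\in C^2(\R^n)$ such that
\[
\Lambda^{-1}I\le D^2\phi\le\Lambda I,\qquad K:=\{\phi<1\}\neq\emptyset ,
\]
where $\Lambda\ge1$ is a constant. Let $F\in C^2(K)$ satisfy $D^2F>0$, and consider the equation
\begin{equation}\label{eq:EL}
\dv DF(\nabla u)=0 .
\end{equation}
Suppose that $F=a\circ\phi$ near $\partial K$. Wherever $\nabla u$ is close to $\partial K$, a solution defines a steady flow, for which
\begin{itemize}
\item $V:=D\phi(\nabla u)$ is the {\it velocity},
\item $\rho:=a'(\phi(\nabla u))$ is the {\it density},
\item $\sigma:=DF(\nabla u)=\rho V$ is the {\it flux}, and \eqref{eq:EL} says that mass is conserved.
\end{itemize}

\begin{definition}
We call $F$ {\it admissible} if there are $s_0<1$, $\mu>1$ and $a\in C^2([s_0,1))$ such that $F=a\circ\phi$ on $\{s_0\le\phi<1\}$ and
\begin{equation}\label{eq:adm}
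\lim_{s\to1}a'(s)=\infty,\qquad \liminf_{s\to1}\frac{a''(s)}{a'(s)^\mu}>0 .
\end{equation}
A point $x$ is {\it space-like}, {\it light-like} or {\it time-like} for a function $u$ according as $\phi(\nabla u(x))$ is less than, equal to or greater than $1$. An {\it entire solution without time-like points} is a function $u\in C^2(\R^n)$ with $\nabla u\in\overline K$ which satisfies \eqref{eq:EL} at its space-like points.
\end{definition}

The model is $F(p)=-\sqrt{1-|p|^2}$. In this case \eqref{eq:EL} describes maximal graphs in Lorentz-Minkowski space, and the following is classical.

\begin{fact}[Calabi \cite{C} for $n\le4$, Cheng--Yau \cite{CY} for all $n$]\label{fact:CY}
A function on $\R^n$ whose graph is a space-like maximal hypersurface is affine.
\end{fact}

The proofs in higher dimensions rest on the Simons identity, or on the monotonicity formula as in Ecker \cite{E}. Both tools are tied to Lorentz invariance.

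For $n=2$, the flux is the rotated gradient of a second function, whose graph is a Euclidean minimal surface. This is the {\it fluid mechanical duality}. Akamine, Umehara and Yamada \cite{AUY} used it to allow light-like points in Fact \ref{fact:CY} (for higher dimensions, see \cite{AHUY}). They observed that light-like points fill whole lines, by Klyachin's line theorem \cite{Kl}, and that the dual function diverges along these lines. The half-space theorem \cite{HM} then forces the graph to be a plane.

Recently, Bildhauer and Fuchs combined the same duality with their Bernstein theorem for integrals of linear growth, and obtained the following result for equations that are not Lorentz invariant.

\begin{fact}[{\cite[Theorem 1.1]{BF}}]\label{fact:BF}
Let $t_0\in(0,\infty)$, and let $g\in C^2([0,t_0))$ satisfy
\begin{equation}\label{eq:g}
g'(0)=0,\qquad g''>0,\qquad \lim_{t\to t_0}g'(t)=\infty,\qquad
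\liminf_{t\to t_0}\frac{g''(t)}{g'(t)^\mu}>0 .
\end{equation}
If $n=2$ and $\mu\ge3$, then every $u\in C^2(\R^n)$ such that
\begin{equation}\label{eq:iso}
|\nabla u|<t_0,\qquad \dv\Bigl(g'(|\nabla u|)\frac{\nabla u}{|\nabla u|}\Bigr)=0
\end{equation}
is affine.
\end{fact}

In \cite[Remark 1.2]{BF} they ask whether this holds for $n\ge3$, and whether $\mu>1$ is enough. As they point out, their method is confined to the plane, since there is no dual function when $n\ge3$. Their anisotropic results \cite[Section 5]{BF} are also planar, and impose further conditions on the solution. Our main result is the following.

\medskip
\noindent{\bf Theorem A.}
{\it Let $n\ge2$ and let $F$ be admissible. Then every entire solution of \eqref{eq:EL} without time-like points is affine.}
\medskip

No symmetry of $K$, no upper bound for $D^2F$ and no third derivatives of $F$ are required. Both questions of Bildhauer and Fuchs therefore have an affirmative answer:

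\medskip
\noindent{\bf Corollary B.}
{\it Let $g$ satisfy \eqref{eq:g} for some $\mu>1$. Then, for every $n\ge2$, each solution $u\in C^2(\R^n)$ of \eqref{eq:iso} is affine.}
\medskip

Indeed, take $F(p)=g(|p|)$, $\phi(p)=|p|^2/t_0^2$ and $a(s)=g(t_0\sqrt s)$. With $t=t_0\sqrt s$ we have $a'=t_0^2g'/(2t)$ and $a''=t_0^4(tg''-g')/(4t^3)$, so \eqref{eq:g} implies \eqref{eq:adm}.

Theorem A is proved in Section 2 for space-like solutions, and light-like points are dealt with in the appendix. As in \cite{AUY}, the proof involves a steady flow and a line theorem. Although the dual function disappears for $n\ge3$, the flux survives, and its blow-up still detects light-like lines. We prove a quantitative line theorem (Lemma \ref{lem:line}), and we bound the density by a power of the amount by which the graph fails to contain such a line (Lemma \ref{lem:density}). This polynomial bound is the main new estimate. It allows a De Giorgi iteration (Lemma \ref{lem:grad}) to replace the half-space theorem.

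Several ingredients are adapted from earlier work. Lemma \ref{lem:flat} is the two-cone argument familiar from infinity harmonic functions \cite{CEG}, and Lemma \ref{lem:grad} plays the role of the flatness estimate in \cite{ES}. Lemma \ref{lem:line} is a version of the barrier argument of Bartnik and Simon \cite{BS}. Lemma \ref{lem:ray} is an integrated Raychaudhuri identity; its counterpart in optimal transport, displacement convexity, is used to bound densities in \cite{LS}. The cutoff in Lemma \ref{lem:density} is modelled on the Lorentzian distance, as in \cite{CY}, and is used in the manner of \cite{Ko}.

\section{Proof of Theorem A}

By Theorem \ref{thm:app}, we may assume that all points are space-like. Positive constants $c$ and $C$ depend only on $n$, $F$, $\phi$ and $a$, unless stated otherwise.

After adding a linear function to $u$, translating $K$, and composing $\phi$ with an increasing affine function fixing $1$, we have $\min\phi=\phi(0)=0$. After increasing $s_0$ and multiplying $F$ by a constant, we also have $s_0>0$, $a'(s_0)=1$ and $a''\ge c(a')^\mu$ on $[s_0,1)$. Let $S\colon[1,\infty)\to[s_0,1)$ be the inverse of $a'$. Integrating $S'(J)\le CJ^{-\mu}$ gives
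\begin{equation}\label{eq:S}
1-S(J)\le CJ^{1-\mu}.
\end{equation}
We define $V=D\phi(\nabla u)$ and $\sigma=DF(\nabla u)$ on all of $\R^n$, and extend the density by $\rho:=a'(\max\{\phi(\nabla u),s_0\})\ge1$. Then
\begin{equation}\label{eq:ell}
|\sigma|\le C\rho,\qquad D^2F(\nabla u)\ge c\rho I .
\end{equation}
We write $f_V:=V\cdot\nabla f$. On the open set $U:=\{\rho>1\}$ we have $\sigma=\rho V$, $c\le|V|\le C$ and $u_V\ge\phi(\nabla u)\ge s_0$. There we set
\[
G:=\nabla\bigl(\phi(\nabla u)\bigr)=D^2u\,V,\qquad
\kappa:=\frac{a''}{a'}\bigl(\phi(\nabla u)\bigr)\ge c\rho^{\mu-1},\qquad
b:=(\log\rho)_V .
\]
Thus $\nabla\log\rho=\kappa G$ and $(V\cdot\nabla)V=D^2\phi\,G$, where $D^2\phi$ is evaluated at $\nabla u$. Equation \eqref{eq:EL} reads $\dv V=-b$.

Let $\phi^*$ be the Legendre transform of $\phi$, and put $L:=\phi^*+1$. Then $\Lambda^{-1}I\le D^2L\le\Lambda I$, and $p\cdot v\le\phi(p)+\phi^*(v)$ with equality exactly when $v=D\phi(p)$. For $x,z\in\R^n$ and $t>0$, we set $v=(z-x)/t$ and
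\begin{equation}\label{eq:A}
\A(x,z,t):=tL(v)-u(z)+u(x)=\int_0^t\bigl(L(v)-v\cdot\nabla u(x+\tau v)\bigr)\,d\tau .
\end{equation}
The integrand is at least $1-\phi(\nabla u)$. We define the {\it excess} by
\[
E^+(x,t):=\min_z\A(x,z,t),\qquad E^-(x,t):=\min_z\A(z,x,t),\qquad E:=E^++E^- .
\]
It measures how far the graph is from containing a light-like segment through $x$. By \eqref{eq:A}, $E^\pm$ are non-decreasing in $t$, and $0<E^\pm(x,t)\le t$. The substitutions $u(x)\mapsto u(Rx)/R$ and $u(x)\mapsto-u(-x)$ preserve \eqref{eq:EL}. The first rescales the excess, and the second exchanges $E^+$ and $E^-$.

A {\it streamline} is an integral curve $x(\tau)$ of $V$. Since $u_V=\phi^*(V)+\phi(\nabla u)$, Jensen's inequality gives, along a streamline,
\begin{equation}\label{eq:stream}
\A\bigl(x(t_1),x(t_2),t_2-t_1\bigr)\le\int_{t_1}^{t_2}\bigl(1-\phi(\nabla u)\bigr)\,d\tau .
\end{equation}

\begin{lemma}\label{lem:flat}
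Let $x\in\R^n$ and $0<r\le t$.
\begin{enumerate}
\item There is an affine function $\ell$ with $\nabla\ell\in\overline K$ such that
\[
|u(y)-\ell(y)|\le 2E(x,t)+2\Lambda|y-x|^2/t\qquad(y\in\R^n).
\]
\item $E(y,r)\le C_0\bigl(E(x,t)+r^2/t\bigr)$ whenever $|y-x|\le r$, where $C_0\ge1$ is a constant.
\end{enumerate}
The proof uses only that $u\in C^1(\R^n)$ and $\nabla u\in\overline K$.
\end{lemma}

\begin{proof}
Let $z^\pm$ realize $E^\pm=E^\pm(x,t)$. Put $v^\pm=\pm(z^\pm-x)/t$ and $p^\pm=DL(v^\pm)$. By minimality, $p^\pm=\nabla u(z^\pm)\in\overline K$. The inequalities $\A(y,z^+,t)\ge0$ and $\A(z^-,y,t)\ge0$, together with $D^2L\le\Lambda I$, give for $w=y-x$
\[
p^+\cdot w-\frac{\Lambda|w|^2}{2t}-E^+\le u(y)-u(x)\le p^-\cdot w+\frac{\Lambda|w|^2}{2t}+E^- .
\]
Using both $w$ and $-w$, we get $|(p^+-p^-)\cdot w|\le E^++E^-+\Lambda|w|^2/t$. This proves (1) with $\ell(y)=u(x)+p^+\cdot(y-x)$.

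We have $|v^+|\le C$ and $L(v^+)-p^+\cdot v^+=1-\phi(p^+)$. So by (1), for $|y-x|\le r$, both $\A(y,y+rv^+,r)$ and $\A(y-rv^+,y,r)$ differ from $r(1-\phi(p^+))$ by at most $C(E(x,t)+r^2/t)$. Finally, $\A(x,x+rv^+,r)\le E^+$ by \eqref{eq:A}. These two facts imply (2).
\end{proof}

\begin{lemma}[A quantitative line theorem]\label{lem:line}
For $\Theta>1$ and $\epsilon>0$ there is $\epsilon'>0$, independent of $u$, $x$ and $\tau$, such that $E^\pm(x,\tau)\le\epsilon'\tau$ implies $E^\pm(x,\Theta\tau)\le\epsilon\Theta\tau$.
\end{lemma}

\begin{proof}
It suffices to treat $E^+$ and $\tau=1$. Choose $J>1$ with $S(J)\ge1-\epsilon$, and set
\[
s(t):=S\bigl(J(\Theta/t)^{n+1}\bigr),\qquad \epsilon':=\frac12\int_0^1(1-s),\qquad
W(z,t):=\int_0^t(1-s)-\A(x,z,t)
\]
for $0<t\le\Theta$. By assumption, $W(\cdot,1)$ takes a positive value. Also $W\le t$, and $W\to-\infty$ uniformly as $|z|\to\infty$. So $W$ attains a positive maximum at some $(z,t)\in\R^n\times(0,\Theta]$.

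Suppose that $t<\Theta$, and put $v=(z-x)/t$. The first derivatives of $W$ vanish, which gives $V(z)=v$ and $\phi(\nabla u(z))=s(t)$. The second derivatives in $z$, and along the line $\lambda\mapsto(z+\lambda v,t+\lambda)$, give
\[
D^2u(z)\le t^{-1}D^2L(v)=t^{-1}(D^2\phi)^{-1},\qquad D^2u(z)(V,V)\le s'(t).
\]
Since $a''(s)s'=-(n+1)a'(s)/t$, equation \eqref{eq:EL} at $z$ yields
\[
0=a'\tr(D^2\phi\,D^2u)+a''D^2u(V,V)\le\frac{na'}{t}-\frac{(n+1)a'}{t}<0,
\]
which is absurd. Hence $t=\Theta$, and $E^+(x,\Theta)<\int_0^\Theta(1-s)\le\epsilon\Theta$.
\end{proof}

\begin{lemma}\label{lem:ray}
Let $\chi=\chi(\rho)$ be a non-decreasing locally Lipschitz function vanishing near $\rho=1$, and let $\zeta\ge0$ be Lipschitz with compact support. Then
\begin{equation}\label{eq:ray}
\int\rho\Bigl\{\Bigl(\frac\chi n+\rho\chi'\Bigr)b^2\zeta
+\frac{\chi+\rho\chi'}{\Lambda}\,\kappa|G|^2\zeta
+\chi\,(bV+D^2\phi\,G)\cdot\nabla\zeta\Bigr\}\,dx\le0 .
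\end{equation}
\end{lemma}

\begin{proof}
Put $\psi=\chi\zeta$, which has compact support in $U$, and
\[
X:=(V\cdot\nabla)\sigma=\rho\,(bV+D^2\phi\,G).
\]
Each $\partial_k\sigma$ is weakly divergence free. Testing it with $\psi V_k$ and summing over $k$, we get
\[
\int X\cdot\nabla\psi+\int\psi\sum_{i,k}\partial_iV_k\,\partial_k\sigma_i=0 .
\]
The sum equals $\rho\tr\bigl((DV)^2\bigr)+\rho\kappa D^2\phi(G,G)$. The matrix $DV=D^2\phi\,D^2u$ has real eigenvalues, so $\tr((DV)^2)\ge(\dv V)^2/n=b^2/n$. It remains to note that $X\cdot\nabla\chi=\rho^2\chi'\bigl(b^2+\kappa D^2\phi(G,G)\bigr)$.
\end{proof}

We now state the two main estimates, deduce the theorem from them, and prove them afterwards. Balls $B_R$ are centered at the origin.

\begin{lemma}\label{lem:density}
There is a constant $A>0$ such that, if $E(0,R)\ge\delta R$ with $0<\delta\le1$, then
\[
R^{-n}\int_{B_R}\rho^{2n}\,dx\le C\delta^{-A}.
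\]
\end{lemma}

\begin{lemma}\label{lem:grad}
For $\beta>0$ and $N>0$ there is $\epsilon_0>0$ with the following property. Suppose that $0<\epsilon\le\epsilon_0$, that $\ell$ is affine with $\nabla\ell\in\overline K$, and that
\[
|u-\ell|\le\epsilon\ \text{ on }B_1,\qquad \|\rho\|_{L^{2n}(B_1)}\le\epsilon^{-N}.
\]
Then $|\nabla u-\nabla\ell|\le\beta$ on $B_{1/2}$.
\end{lemma}

We shall also use the following consequence of Lemma \ref{lem:flat}(2), applied with $y=0$ and $r=R$. If $E(0,R)\ge\delta R$ with $0<\delta\le1$, then
\begin{equation}\label{eq:spread}
E\Bigl(x,\frac{2C_0R}{\delta}\Bigr)\ge\frac{\delta R}{2C_0}\qquad(x\in B_R).
\end{equation}

\medskip
\noindent{\it Case 1: $\inf_{R\ge1}E(0,R)/R=0$.}
Since $E(0,R)\ge E(0,1)>0$, there is a sequence $R\to\infty$ along which $\delta:=E(0,R)/R\to0$. Put $r:=\sqrt\delta R$. Then $r^2=RE(0,R)\to\infty$.

Consider the rescaled solution $u(rx)/r$ on $B_1$. By Lemma \ref{lem:flat}(1), it lies within $\epsilon:=(2+2\Lambda)\sqrt\delta$ of an affine function with gradient in $\overline K$. By Lemma \ref{lem:density}, its density satisfies $\int_{B_1}\rho^{2n}\le C\delta^{-A-n/2}$. So Lemma \ref{lem:grad} applies for small $\delta$, with a fixed $N$ and any given $\beta$. The oscillation of $\nabla u$ on $B_{r/2}$ thus tends to zero, and $u$ is affine.

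\medskip
\noindent{\it Case 2: $E(0,R)\ge\delta_0R$ for all $R\ge1$, where $0<\delta_0\le1$.}
We show that $\rho$ is bounded. Let $\beta\in(0,1)$.

First, there is $J>2$ such that, for every $R\ge1$, no streamline stays in
\[
\Omega_R:=\{\rho>J/2\}\cap B_{2R}
\]
for a time interval of length $2\beta R$. Indeed, the midpoint $m$ of such an arc satisfies $E^\pm(m,\beta R)\le(1-S(J/2))\beta R$ by \eqref{eq:stream}. Put $\Theta=4C_0/\delta_0$. If $J$ is large, Lemma \ref{lem:line} with the ratio $\Theta/\beta$ gives $E(m,\Theta R)<\delta_0R/C_0$. This contradicts \eqref{eq:spread} for the ball $B_{2R}$.

For $x\in\Omega_R$, let $T(x)\le2\beta R$ be the time after which the backward streamline from $x$ first leaves $\Omega_R$. This is a lower semicontinuous function, and it increases at unit rate along streamlines in $\Omega_R$. The flow $\Phi_\tau$ of $V$ preserves $\rho\,dx$ in $U$. So if $f$ is Lipschitz with compact support in $\Omega_R$, then for small $\tau$
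\[
\int(f\circ\Phi_\tau)^2(T+\tau)\rho=\int f^2T\rho .
\]
Differentiating at $\tau=0$ gives $\int\rho f^2=-2\int\rho Tff_V$. Hence
\begin{equation}\label{eq:poincare}
\int\rho f^2\le16\beta^2R^2\int\rho f_V^2 .
\end{equation}

Now take $\chi:=\min\{1,(\log(\rho/J))_+\}$, and a cutoff $\eta\in C_c^\infty(B_{2R})$ with $0\le\eta\le1$, $\eta=1$ on $B_R$ and $|\nabla\eta|\le2/R$. Almost everywhere on $\{\rho>J\}$ we have $\chi/n+\rho\chi'\ge1/n$ and $\kappa\ge c$. So \eqref{eq:ray} with $\zeta=\eta^2$ and Young's inequality give
\[
\int_{\{\rho>J\}}\rho\eta^2(b^2+|G|^2)\le C\int\rho\chi^2|\nabla\eta|^2 .
\]
For $f=\chi\eta$ we have $|f_V|\le\eta|b|+C\chi|\nabla\eta|$ on $\{\rho>J\}$, and $f_V=0$ almost everywhere else. By \eqref{eq:poincare}, the quantity $I(R):=\int_{B_R}\rho\chi^2$ therefore satisfies
\[
I(R)\le C\beta^2I(2R)\qquad(R\ge1),
\]
with $C$ independent of $\beta$ and $J$. Choose $\beta$ so that $C\beta^2\le2^{-n-1}$. Lemma \ref{lem:density} gives $I(R)\le C\delta_0^{-A}R^n$, so
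\[
I(R)\le2^{-k(n+1)}I(2^kR)\to0\qquad(k\to\infty).
\]
Thus $\rho\le J$, and $\nabla u$ stays in a compact subset of $K$. Each partial derivative of $u$ is then a bounded entire weak solution of the uniformly elliptic equation $\dv(D^2F(\nabla u)\nabla w)=0$. By Moser's Harnack inequality \cite{M}, it is constant.

\medskip
It remains to prove the two estimates.

\begin{proof}[Proof of Lemma \ref{lem:density}]
We claim that, for some constant $A'$ and all $0<\delta\le1$,
\begin{equation}\label{eq:claim}
E^+(0,1)\ge\delta\quad\text{implies}\quad\int_{B_{c\delta}}\rho^{2n}\le C\delta^{-A'} .
\end{equation}
This suffices. Under the hypothesis of the lemma, put $t=2C_0R/\delta$. By \eqref{eq:spread}, at each $x\in B_R$ one of $E^\pm(x,t)$ is at least $c\delta^2t$. After translating, rescaling and possibly reflecting, \eqref{eq:claim} bounds the integral of $\rho^{2n}$ over the ball of radius $c\delta R$ about $x$ by $CR^n$ times a negative power of $\delta$. We cover $B_R$ by $C\delta^{-n}$ such balls.

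\smallskip
{\it Step 1: the cutoff.}
Let $h(x):=\max_{p\in\overline K}p\cdot x$, so that $c|x|\le h(x)\le C|x|$. Since $\partial K$ is $C^2$ with positive curvature, $h$ is $C^2$ away from the origin, with $D^2h(x)x=0$ and $|D^2h(x)|\le C/|x|$. In particular $h^2\in C^{1,1}(\R^n)$. Since $D^2\phi\le\Lambda I$, the set $\overline K$ contains a ball of radius $c$ tangent to $\partial K$ at $Dh(x)$. With $\hat x=x/|x|$, this gives $h(V)-h_V\ge c(|V|-V\cdot\hat x)$, where $h_V=V\cdot Dh(x)$. On the other hand, the component of $V$ orthogonal to $x$ has squared length at most $2|V|(|V|-V\cdot\hat x)$. Hence
\begin{equation}\label{eq:h}
h(x)\,D^2h(x)(V,V)\le C\bigl(h(V)-h_V\bigr).
\end{equation}

Assume $u(0)=0$ and $E^+(0,1)\ge\delta$, that is, $u\le L-\delta$. The set $D:=D\phi(K)$ is a bounded neighborhood of the origin, and $L=h$ on $\partial D$. Fix $c_1>0$ with $c_1(1+\max_{\partial D}h)\le1/2$, and set
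\[
\theta:=1-c_1\delta,\qquad w:=u+c_1\delta,\qquad \xi:=w-\theta h,\qquad Z:=w^2-\theta^2h^2 .
\]
Then $\xi\le-\delta/2$ on $\partial D$. So $\Omega:=\{x\in D\,;\,\xi>0\}$ is relatively compact in $D$, and $Z=0$ on $\partial\Omega$. On $\Omega$ we have both $w\ge c|x|$ and $w\ge c_1\delta-C|x|$, whence $c\delta\le w\le C$. Moreover, $\Omega$ contains a ball $B_{c\delta}$ on which $Z\ge c\delta^2$.

Put $\omega:=u_V-\theta h_V$. On $\Omega\cap U$, away from the origin, we compute
\begin{align}
Z_V&=2(\theta h\,\omega+\xi u_V),\label{eq:Z1}\\
(Z_V)_V&=(D^2\phi\,G)\cdot\nabla Z+2w\,V\cdot G+2\omega(u_V+\theta h_V)-2\theta^2h\,D^2h(V,V).\label{eq:Z2}
\end{align}
In particular,
\begin{equation}\label{eq:slow}
|Z_V|\le C,\qquad (Z_V)_V\ge-C-C|G| .
\end{equation}

Call a point of $\Omega\cap U$ {\it fast} if $s:=\phi(\nabla u)\ge1-c_1\delta/2$ there. The vector $\nabla u$ maximizes $p\cdot V$ on $\{\phi\le s\}$, and this set contains $s\overline K$. So $u_V\ge s\,h(V)$, and at a fast point
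\[
\omega\ge c\delta+\theta\bigl(h(V)-h_V\bigr).
\]
As $\omega\le C$, $u_V\ge s_0$ and $\theta h+\xi=w$, formula \eqref{eq:Z1} gives $Z_V\ge cw\omega$ and $Z_V\ge c\xi$. Since $Z\le2w\xi$, it follows that $Z_V^2\ge c\omega Z$. By \eqref{eq:h} and \eqref{eq:Z2}, we also have $(Z_V)_V\ge-C\omega-C|G|$. Hence, at fast points,
\begin{equation}\label{eq:fast}
Z_V\ge c\delta^2,\qquad (Z_V)_V\ge-C_1\frac{Z_V^2}{Z}-C|G| ,
\end{equation}
where $C_1$ is a constant.

\smallskip
{\it Step 2: the integral estimate.}
Put $k:=2n-1$, and fix an integer $m\ge3$ so large that
\[
c_2:=\frac1k\Bigl(1-\frac{1+C_1}{m}\Bigr)-\frac1{k+1/n}>0 .
\]
Let $\zeta:=Z^m$ on $\Omega$ and $\zeta:=0$ elsewhere, so that $\zeta\in C^{1,1}$. Fix a non-decreasing $C^1$ function $\chi$ with $\chi=0$ for $\rho\le2$ and $\chi=\rho^k$ for $\rho\ge3$. Testing $\dv\sigma=0$ with $\chi\zeta_V$ gives
\[
\int\rho\bigl\{\rho\chi'b\zeta_V+\chi(\zeta_V)_V\bigr\}=0 .
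\]
We add $1/k$ times this to \eqref{eq:ray} and drop a non-negative term. The result is $\int_{\Omega\cap U}\rho Q\le0$, where
\[
Q:=\Bigl(\frac\chi n+\rho\chi'\Bigr)b^2\zeta+\Bigl(\chi+\frac{\rho\chi'}k\Bigr)b\zeta_V+\frac\chi k(\zeta_V)_V
+\chi\Bigl(\frac{\kappa}{\Lambda}|G|^2\zeta+(D^2\phi\,G)\cdot\nabla\zeta\Bigr).
\]
Here $(\zeta_V)_V=m(m-1)Z^{m-2}Z_V^2+mZ^{m-1}(Z_V)_V$. All the terms linear in $G$ are bounded by $C\chi Z^{m-1}|G|$, and
\begin{equation}\label{eq:G}
\frac\kappa\Lambda|G|^2Z^m-CZ^{m-1}|G|\ge-\frac{C}{\kappa}Z^{m-2}.
\end{equation}

Let $J:=C_2\delta^{-4/(\mu-1)}$, where $C_2\ge3$ is a large constant. By \eqref{eq:S}, the points of $\Omega$ with $\rho\ge J$ are fast. At such a point, put $y:=\zeta_V/\zeta=mZ_V/Z$. Then \eqref{eq:fast} and \eqref{eq:G} give
\begin{align*}
\frac Q\chi&\ge\zeta\Bigl\{\Bigl(k+\frac1n\Bigr)b^2+2by+\frac1k\Bigl(1-\frac{1+C_1}m\Bigr)y^2\Bigr\}-\frac C\kappa Z^{m-2}\\
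&\ge c_2\zeta y^2-\frac C\kappa Z^{m-2}\ge\bigl(c\delta^4-CJ^{1-\mu}\bigr)Z^{m-2}\ge c\delta^4Z^{m-2},
\end{align*}
provided $C_2$ is large enough.

Where $\rho<J$, we use \eqref{eq:slow}, \eqref{eq:G}, $\kappa\ge c$ and $\zeta_V^2/\zeta\le C$. Young's inequality for the term $b\zeta_V$ then gives $Q\ge-C(\chi+\rho\chi')\ge-CJ^k$. Therefore
\[
\delta^4\int_{\Omega\cap\{\rho\ge J\}}\rho^{2n}Z^{m-2}\le CJ^{2n}.
\]
Since $Z\ge c\delta^2$ on $B_{c\delta}$, and $J$ is a constant times a power of $\delta$, this proves \eqref{eq:claim}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:grad}]
In this proof, constants may also depend on $\beta$. Put $p_0:=\nabla\ell$ and fix a unit vector $e$. It suffices to show that $e\cdot(\nabla u-p_0)\le\beta$ on $B_{1/2}$. For $i\ge0$, we set
\begin{gather*}
r_i:=\tfrac12(1+2^{-i}),\qquad w_i:=\bigl(e\cdot(\nabla u-p_0)-\beta(1-2^{-i-1})\bigr)_+,\\
H_i:=B_{r_i}\cap\{w_i>0\},\qquad Y_i:=\int_{H_i}\rho .
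\end{gather*}
Take $\eta\in C_c^\infty(B_{r_i})$ with $0\le\eta\le1$, $\eta=1$ on $B_{r_{i+1}}$ and $|\nabla\eta|^2+|D^2\eta|\le C4^i$. Put $w:=w_i$ and $f:=\eta w$. Then $f\ge2^{-i-2}\beta$ on $H_{i+1}$.

The field $\partial_e\sigma=D^2F(\nabla u)\nabla\partial_eu$ is weakly divergence free. We test it with $\eta^2w$, and then move $\partial_e$ off $\sigma$:
\[
\int\eta^2D^2F(\nabla w,\nabla w)=-\int w\,\partial_e\sigma\cdot\nabla\eta^2
=\int\bigl(\partial_ew\;\sigma\cdot\nabla\eta^2+w\,\sigma\cdot\nabla\partial_e\eta^2\bigr).
\]
By \eqref{eq:ell}, $w\le C$ and Young's inequality, we obtain
\begin{equation}\label{eq:cacc}
\int\rho|\nabla f|^2\le C^{i+1}Y_i .
\end{equation}

We use \eqref{eq:cacc} in two ways. On $\{w>0\}$ we have $|\nabla u-p_0|\ge e\cdot(\nabla u-p_0)\ge\beta/2$. At points of this set where $\phi(\nabla u)\ge\max\{s_0,1-\beta^2/(16\Lambda)\}$, the uniform convexity of $\phi$ and $\phi(p_0)\le1$ give
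\[
\sigma\cdot(\nabla u-p_0)\ge\rho\Bigl(\phi(\nabla u)-1+\frac{|\nabla u-p_0|^2}{2\Lambda}\Bigr)\ge\frac{\beta^2}{16\Lambda}\,\rho .
\]
At its other points, $\rho$ and $|\sigma|$ are bounded. So, for a large constant $C_3$, the divergence free field $\tilde\sigma:=\sigma+C_3e$ satisfies $|\tilde\sigma|\le C\rho$ and $\tilde\sigma\cdot\nabla(u-\ell)\ge c\rho$ on $\{w>0\}$. Hence
\[
c\int\rho f^2\le\int f^2\,\tilde\sigma\cdot\nabla(u-\ell)=-2\int(u-\ell)f\,\tilde\sigma\cdot\nabla f\le C\epsilon\int\rho f|\nabla f| .
\]
Together with \eqref{eq:cacc}, this gives
\begin{equation}\label{eq:rec1}
Y_{i+1}\le C^{i+1}\epsilon^2Y_i .
\end{equation}
Next, since $\rho\ge1$, the Sobolev inequality $\|f\|_{L^{2n/(n-1)}}\le C\|\nabla f\|_{L^2}$ on $B_1$ gives $|H_{i+1}|\le C^{i+1}Y_i^{n/(n-1)}$. By H\"older's inequality,
\begin{equation}\label{eq:rec2}
Y_{i+1}\le\epsilon^{-N}|H_{i+1}|^{1-1/(2n)}\le C^{i+1}\epsilon^{-N}Y_i^{1+\gamma},\qquad\gamma:=\frac1{2n-2}.
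\end{equation}

Put $y_i:=\epsilon^NY_i$, so that $y_0\le C$. For $\epsilon\le1$, \eqref{eq:rec2} implies $y_{i+1}\le C^{i+1}\epsilon^{-2N}y_i^{1+\gamma}$. We take the geometric mean of this and \eqref{eq:rec1}, with weights $\lambda:=1/(2+2N)$ and $1-\lambda$ respectively:
\[
y_{i+1}\le C^{i+1}\epsilon\,y_i^{1+\lambda\gamma}.
\]
If $\epsilon$ is small, induction gives $y_i\le y_0C^{-i/(\lambda\gamma)}$, where $C>1$ is the constant in this recursion. So $Y_i\to0$, which means that $e\cdot(\nabla u-p_0)\le\beta$ on $B_{1/2}$.
\end{proof}

This completes the proof of Theorem A. We close the section with two examples and a question.

\begin{example}
For any $\phi$ as in the introduction and $0<\alpha<1$, the Lagrangian $F=-(1-\phi)^\alpha$ is admissible, with $\mu=(2-\alpha)/(1-\alpha)$. So is $F=-\log(1-\phi)$, with $\mu=2$. The case $\alpha=1/2$ is the anisotropic area
\[
\int\sqrt{1-\phi(\nabla u)}\,dx
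\]
of space-like graphs, for a light cone which need not be round. By Theorem A, its entire critical graphs are hyperplanes in every dimension. The Euclidean situation is different, since anisotropic area functionals can have non-planar entire minimal graphs already over $\R^4$ \cite{MY}.
\end{example}

\begin{example}[{\cite{BF}}]
Some condition on the shape of $K$ is necessary. On the cube $(-1,1)^n$, the Lagrangian $F(p)=-\sum_i\sqrt{1-p_i^2}$ has the entire solution $u=\sqrt{1+x_1^2}-\sqrt{1+x_2^2}$.
\end{example}

\noindent{\bf (Question.)}
{\it For $n\ge3$, does Theorem A remain true if \eqref{eq:adm} is weakened to $a''>0$ and $a'\to\infty$?}

\medskip
Lemmas \ref{lem:flat}, \ref{lem:line}, \ref{lem:ray} and \ref{lem:grad} hold under this weaker assumption. Our proof of the polynomial bound in Lemma \ref{lem:density} uses the exponent $\mu>1$ in an essential way.

\appendix
\section{A property of solutions with light-like points}

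Here the conservation of mass gives an exact line theorem, which disposes of the case excluded in Section 2.

\begin{theorem}\label{thm:app}
Let $F$ be admissible, and let $u$ be an entire solution without time-like points. If $u$ has a light-like point, then $u$ is affine.
\end{theorem}

\begin{proof}
We keep the normalization and notation of Section 2. The field $V=D\phi(\nabla u)$ is bounded and of class $C^1$ on $\R^n$. So the streamline $x(\tau)$ through a light-like point $x_0=x(0)$ is defined for all $\tau$. While it lies in the open set $\{s_0<\phi(\nabla u)<1\}$, we have
\[
\frac{d}{d\tau}\log\rho\bigl(x(\tau)\bigr)=-\dv V\bigl(x(\tau)\bigr).
\]
The right-hand side is bounded on bounded time intervals. If the streamline contained a space-like point, then $\rho$ would become infinite in finite time as it approached a light-like point, which is impossible. Hence every $x(\tau)$ is light-like.

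By \eqref{eq:stream}, $E(x_0,t)=0$ for all $t>0$. Lemma \ref{lem:flat}(1) now gives affine functions $\ell_t$ with $|u(y)-\ell_t(y)|\le2\Lambda|y-x_0|^2/t$. Letting $t\to\infty$, we see that $u$ is affine.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHUY}
S.~Akamine, A.~Honda, M.~Umehara and K.~Yamada, {\it Bernstein-type theorem for zero mean curvature hypersurfaces without time-like points in Lorentz-Minkowski space}, Bull. Braz. Math. Soc. {\bf 52} (2021), 175--181.

\bibitem{AUY}
S.~Akamine, M.~Umehara and K.~Yamada, {\it Improvement of the Bernstein-type theorem for space-like zero mean curvature graphs in Lorentz-Minkowski space using fluid mechanical duality}, arXiv:1904.08046.

\bibitem{BS}
R.~Bartnik and L.~Simon, {\it Spacelike hypersurfaces with prescribed boundary values and mean curvature}, Comm. Math. Phys. {\bf 87} (1982), 131--152.

\bibitem{BF}
M.~Bildhauer and M.~Fuchs, {\it Calabi-Bernstein type theorems for entire solutions of certain nonlinear elliptic equations in the plane}, arXiv:2610.14319.

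\bibitem{C}
E.~Calabi, {\it Examples of Bernstein problems for some nonlinear equations}, Proc. Sympos. Pure Math. {\bf 15} (1970), 223--230.

\bibitem{CY}
S.~Y.~Cheng and S.~T.~Yau, {\it Maximal space-like hypersurfaces in the Lorentz-Minkowski spaces}, Ann. of Math. {\bf 104} (1976), 407--419.

\bibitem{CEG}
M.~G.~Crandall, L.~C.~Evans and R.~F.~Gariepy, {\it Optimal Lipschitz extensions and the infinity Laplacian}, Calc. Var. Partial Differential Equations {\bf 13} (2001), 123--139.

\bibitem{E}
K.~Ecker, {\it Area maximizing hypersurfaces in Minkowski space having an isolated singularity}, Manuscripta Math. {\bf 56} (1986), 375--397.

\bibitem{ES}
L.~C.~Evans and C.~K.~Smart, {\it Everywhere differentiability of infinity harmonic functions}, Calc. Var. Partial Differential Equations {\bf 42} (2011), 289--299.

\bibitem{HM}
D.~Hoffman and W.~H.~Meeks III, {\it The strong halfspace theorem for minimal surfaces}, Invent. Math. {\bf 101} (1990), 373--377.

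\bibitem{Kl}
V.~A.~Klyachin, {\it Zero mean curvature surfaces of mixed type in Minkowski space}, Izv. Math. {\bf 67} (2003), 209--224.

\bibitem{Ko}
N.~Korevaar, {\it An easy proof of the interior gradient bound for solutions to the prescribed mean curvature equation}, Proc. Sympos. Pure Math. {\bf 45}, Part 2 (1986), 81--89.

\bibitem{LS}
H.~Lavenant and F.~Santambrogio, {\it Optimal density evolution with congestion: $L^\infty$ bounds via flow interchange techniques and applications to variational mean field games}, Comm. Partial Differential Equations {\bf 43} (2018), 1761--1802.

\bibitem{MY}
C.~Mooney and Y.~Yang, {\it The anisotropic Bernstein problem}, Invent. Math. {\bf 235} (2024), 211--232.

\bibitem{M}
J.~Moser, {\it On Harnack's theorem for elliptic differential equations}, Comm. Pure Appl. Math. {\bf 14} (1961), 577--591.

\end{thebibliography}
\end{document}
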